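\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,geometry,enumerate}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\title{Additive noise destroys the pitchfork bifurcations\\ of the Chafee--Infante equation one at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Additive noise of any intensity $\eps>0$ reduces the $n$-dimensional attractor of the Chafee--Infante equation to a single random point. We determine how this happens for small $\eps$. There are barriers $\Gamma_1>\dots>\Gamma_n>0$, one for each pitchfork bifurcation. Between the times $e^{\Gamma_{k+1}/\eps}$ and $e^{\Gamma_k/\eps}$, the image of the whole state space is, with probability tending to one, close to a single $k$-dimensional cell of the deterministic attractor. In this regime exactly $k$ finite-time Lyapunov exponents can be positive. The barriers are also visible in infinite time along the point attractor: mean $k$-dimensional volume decays at the rate $e^{-(\Gamma_k+o(1))/\eps}$ if the $k$-th bifurcation has occurred, and at a rate bounded away from zero otherwise. The results cover both white and spatially coloured noise, and the proofs do not use reversibility.
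\end{abstract}

\section{Introduction}

This paper describes the mechanism by which additive noise removes the bifurcations of the Chafee--Infante equation. On $[0,L]$, with Dirichlet boundary conditions, consider
\begin{equation}\label{spde}
\dd u=(\Delta u+\alpha u-u^3)\,\dd t+\sqrt{2\eps Q}\,\dd W_t,\qquad Q=(-\Delta)^{-2\beta},\quad 0\le\beta<\tfrac14,
\end{equation}
where $W$ is a two-sided cylindrical Wiener process on $H=L^2(0,L)$. We write $\varphi^t_\omega$ for the associated random dynamical system on the space $X$ of continuous functions vanishing at $0$ and $L$, and $\theta_t$ for the shift of the noise. Let $\lambda_j=(j\pi/L)^2$. Throughout, $n\ge1$ and $\lambda_n<\alpha<\lambda_{n+1}$ are fixed.

Without noise, the $k$-th pitchfork bifurcation, at $\lambda_k$, creates two equilibria $\phi_{k-1}^+=-\phi_{k-1}^-$ of Morse index $k-1$ \cite{CI,He81}. We put $\phi_n^\pm=0$. The closure $A_k^\pm$ of the unstable manifold $W^u(\phi_k^\pm)$ is a $k$-dimensional cell, and $A=A_n^\pm$ is the global attractor \cite{He85,FR}.

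With noise, the random attractor is a single point $a(\omega)$, measurable with respect to the past \cite{CCLR,BEN}. In the words of Crauel and Flandoli \cite{CF}, noise destroys the bifurcation. Following the one-dimensional work \cite{CDLR}, Blumenthal, Engel and Neam\c tu \cite{BEN} asked what is left of it. They showed that finite-time Lyapunov exponents (FTLEs) and volume growth rates along $a(\omega)$ come close to those of the zero solution on events of positive probability. They left open quantitative estimates and the treatment of arbitrary initial data. Later work concerns FTLEs close to a bifurcation point \cite{BN}, negativity of the asymptotic exponent for small noise \cite{GT}, and large deviations of FTLEs in finite dimensions \cite{BBBE}.

A second line of work studies metastability. For $\beta=0$, the transitions of one solution between $\phi_0^-$ and $\phi_0^+$ are understood very precisely \cite{FJ,Ba,BG,BD}, and solutions driven by the same noise merge on the time scale of these transitions \cite{MOS}. This time scale belongs to the two branches of the first pitchfork. We show that every pitchfork has its own time scale, which appears when all solutions are followed at once.

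\subsubsection*{Statement of results}

A \emph{control} is a function $g\in L^2(0,T;H)$, extended by zero to other times. It acts through $\partial_tu=\Delta u+\alpha u-u^3+Q^{1/2}g$, and its \emph{cost} is $I(g)=\frac14\int\|g(t)\|_H^2\,\dd t$. For equilibria $\psi,\psi'$, let $\cI(\psi,\psi')$ be the infimum of the costs of controls that steer $\psi$ to $\psi'$ in finite time. The \emph{barrier} of the $k$-th pitchfork is the cost of passing from one of its branches to the other:
\[
\Gamma_k:=\cI(\phi_{k-1}^-,\phi_{k-1}^+),\qquad 1\le k\le n .
\]
For $k\ge2$ both branches are unstable.

\begin{theoremA}\label{A}
The barriers satisfy $\infty>\Gamma_1>\Gamma_2>\dots>\Gamma_n>0$. If $\beta=0$, then
\[
\Gamma_k=\cE(\phi_k^+)-\cE(\phi_{k-1}^+),\qquad \cE(u):=\int_0^L\Big(\frac{u_x^2}2-\frac{\alpha u^2}2+\frac{u^4}4\Big)\dd x .
\]
\end{theoremA}

Set $\Gamma_0=\infty$ and $\Gamma_{n+1}=-\infty$. We say that a family of times $t_\eps\to\infty$ has \emph{level} $k\in\{0,\dots,n\}$ if $\eps\log t_\eps$ converges, as $\eps\to0$, to a point of $(\Gamma_{k+1},\Gamma_k)$. Sets are compared in the Hausdorff distance. The main result is the following.

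\begin{theoremA}\label{B} Let $\eps\to0$.
\begin{enumerate}[(a)]
\item If $t_\eps$ has level $k$, then $\varphi^{t_\eps}_\omega(X)$ converges in law to $A_k^\iota$, where $\iota$ is uniformly distributed on $\{+,-\}$.
\item If $t_\eps^{(k)}$ has level $k$ for each $k=0,\dots,n$, then the pullback images $\varphi^t_{\theta_{-t}\omega}(X)$, $t=t_\eps^{(0)},\dots,t_\eps^{(n)}$, converge jointly in law to the flag
\[
A_0^{\iota_0}\subset A_1^{\iota_1}\subset\dots\subset A_{n-1}^{\iota_{n-1}}\subset A ,
\]
where $\iota_0,\dots,\iota_{n-1}$ are independent and uniform.
\end{enumerate}
\end{theoremA}

Thus the state space first settles on the deterministic attractor. It then loses one dimension at each of the times $e^{\Gamma_n/\eps}\ll\dots\ll e^{\Gamma_1/\eps}$, so that the bifurcations are undone in reverse order.

The next result describes the FTLEs for arbitrary initial data. Let $\sigma_j$ denote the $j$-th singular value of an operator on $H$, and put $\Lambda_j(t;\omega,u_0)=\frac1t\log\sigma_j(D_{u_0}\varphi^t_\omega)$. Let $\mu_1^{(i)}>\mu_2^{(i)}>\cdots$ be the eigenvalues of the linearization at $\phi_i^\pm$.

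\begin{theoremA}\label{C}
Let $t_\eps$ have level $k$, let $d\ge1$, and let $B\supset A$ be bounded in $X$. Then the convex hull of
$\{(\Lambda_1,\dots,\Lambda_d)(t_\eps;\omega,u_0):u_0\in B\}$
converges in probability to the convex hull of the points $(\mu^{(i)}_1,\dots,\mu^{(i)}_d)$, $0\le i\le k$. In particular,
\[
\sup_{u_0\in B}\Lambda_j(t_\eps;\omega,u_0)\longrightarrow\max_{0\le i\le k}\mu_j^{(i)}\quad\text{in probability.}
\]
The limit is positive for $j\le k$ and negative for $j>k$.
\end{theoremA}

Finally we let $t\to\infty$ first and return to the point attractor. As in \cite{BEN}, let $V_k(t;\omega)=\frac1t\log\|\wedge^kD_{a(\omega)}\varphi^t_\omega\|$. Let $\gamma_k(\eps)$ stand for either the lower or the upper limit of $-\frac1t\log\bE\,e^{tV_k(t;\omega)}$ as $t\to\infty$.

\begin{theoremA}\label{D}
If $\lambda_k<\alpha$, then $\gamma_k(\eps)=e^{-(\Gamma_k+o(1))/\eps}$ as $\eps\to0$. If $\lambda_k>\alpha$, then $\liminf_{\eps\to0}\gamma_k(\eps)>0$.
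\end{theoremA}

\subsubsection*{Remarks and comments on the proof}

A $k$-cell survives as long as its boundary stays linked with the stable manifolds of the equilibria of index at least $k$. This part of the proof combines Freidlin--Wentzell theory \cite{FW} with a degree argument. The other parts use the fact that the number of sign changes of the difference of two solutions cannot increase.
\begin{enumerate}[(a)]
\item \emph{Every} control that carries the single point $\phi_k^-$ to $\phi_k^+$ sweeps the whole attractor into the basin of $A_k^+$ (Lemma~\ref{sweep}).
\item Later fluctuations of the noise could unfold the collapsed set again. We exclude this with a supermartingale built from a notion of thickness (Proposition~\ref{collapse}).
\item For $\beta>0$ we have no formula for the barriers. Their strict order comes from a perturbation that saves cost to first order and spends it only to second order.
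\end{enumerate}

\begin{remark}
The closest result on the motion of whole sets that we know of is due to Vorkastner \cite{Vo}. She determined the single exponential time scale on which sets synchronize for radially symmetric gradient SDEs. The idea that saddles of index $k$ govern noisy $k$-dimensional objects appears in the physics literature \cite{TK,CCK}. Mean volume growth of stochastic flows is related to topology in \cite{ER}. For $\beta=0$, Theorem~\ref{D} is an infinite-dimensional counterpart of the Arrhenius law for Witten Laplacians on $k$-forms over compact manifolds \cite{LNV}. None of these results is used below.
\end{remark}

\subsubsection*{Structure of the paper}

Section~\ref{sec:prelim} collects the background and states two technical estimates. Section~\ref{sec:proofs} proves the theorems, and Section~\ref{sec:outlook} lists open problems. The Appendix proves the technical estimates and a change of measure lemma.

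\section{Preliminaries}\label{sec:prelim}

\subsection{Background and basic properties}

\textbf{Notation.} We write $|\cdot|$ for the supremum norm, $\|\cdot\|$ for the norm of $H$, and $B_r(M)$ for the open $r$-neighbourhood of $M$ in $X$. Let $f(u)=\alpha u-u^3$ and $e_j=\sqrt{2/L}\sin(j\pi x/L)$. Let $\Pi_k$ be the orthogonal projection onto $H_k=\operatorname{span}(e_1,\dots,e_k)$. We put $K_t=\varphi^t_\omega(X)$. ``With high probability'' (w.h.p.) means with probability tending to one as $\eps\to0$.

\subsubsection*{Pathwise solutions and large deviations}

For $z\in C([0,T];X)$ with $z(0)=0$, let $\Phi_z^tu_0=v(t)+z(t)$, where $\partial_tv=\Delta v+f(v+z)$ and $v(0)=u_0$. The choice $z=0$ gives the deterministic semiflow $S(t)$. The choice $z_g=\int_0^te^{(t-s)\Delta}Q^{1/2}g\,\dd s$ gives the controlled flow, written $\Phi^t_g$. The stochastic convolution $Z=\int_0^te^{(t-s)\Delta}\sqrt{2\eps Q}\,\dd W_s$ gives $\varphi^t_\omega$.

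The difference $w=u-u'$ of two solutions with the same $z$ solves
\begin{equation}\label{lin}
\partial_tw=\Delta w+qw
\end{equation}
with $q=\alpha-(u^2+uu'+u'^2)\le\alpha-w^2/4$. The derivative $D_{u_0}\varphi^t_\omega$ is the solution operator of \eqref{lin} with $q=\alpha-3u^2$. The maximum principle and the energy estimate give
\begin{gather}
|\Phi_z^tu-\Phi_{z'}^tu'|\le e^{\alpha t}\Big(|u-u'|+2\sup_{[0,t]}|z-z'|\Big),\qquad \|w(t)\|\le e^{\alpha t}\|w(0)\|,\label{lip}\\
|S(t)u|\le\sqrt\alpha+t^{-1/2},\qquad |w(t)|\le2\big(\sqrt\alpha+t^{-1/2}\big).\label{down}
\end{gather}
Hence solutions are bounded at positive times independently of their initial data. By parabolic smoothing, $\Phi_z^t(X)$ is relatively compact in $X$ for $t>0$.

The process $Z$ is Gaussian in $C([0,T];X)$. Its large deviation principle \cite[Ch.~12]{DZ} says that, for $\eta>0$ and $c\ge0$,
\begin{gather}
\liminf_{\eps\to0}\eps\log\bP\Big(\sup_{[0,T]}|Z-z_g|<\eta\Big)\ge-I(g),\label{ld1}\\
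\limsup_{\eps\to0}\eps\log\bP\Big(\sup_{[0,T]}|Z-z_g|\ge\eta\ \text{ for all $g$ with } I(g)\le c\Big)\le-c.\label{ld2}
\end{gather}
We call a time window \emph{quiet} if the stochastic convolution, restarted at its left endpoint, stays below $\eta$ in norm. Here $\eta$ is always chosen small after the length of the window has been fixed. By \eqref{lip}, all solutions follow $S(t)$ closely on a quiet window. By \eqref{ld2}, there is $c_0>0$ such that a window of the given length is quiet with probability at least $1-e^{-c_0/\eps}$ for small $\eps$.

The following lemma is proved in the Appendix.

\begin{lemma}[Gluing]\label{glue}
Let $u,u'$ be solutions on $[0,2]$ with the same control $g$, where $I(g)\le c$, and let $\delta=\|u(0)-u'(0)\|$. There are $h,h'$, supported in $[1,2]$, such that $g+h$ steers $u(0)$ to $u'(2)$, $g+h'$ steers $u'(0)$ to $u(2)$, and
\[
\|h\|_{L^2}+\|h'\|_{L^2}\le C\delta,\qquad\|h+h'\|_{L^2}\le C\delta^2,\qquad C=C(c).
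\]
\end{lemma}

\subsubsection*{Sign changes}

Let $N(v)$ be the number of strict sign changes of $v\in X$, with $N(0)=0$. The function $N$ is lower semicontinuous. For a solution of \eqref{lin} with bounded $q$, the number $N(w(t))$ is nonincreasing. If it is constant on an open time interval on which $w(t)\ne0$, then $w_x(t,0)\neq0$ on that interval \cite{An}.

We also use two classical facts of Sturm and Hurwitz. Elements of $H_k$ have $N\le k-1$. If $v\ne0$ and $\Pi_kv=0$, then $N(v)\ge k$.

The \emph{thickness} of a set $K\subset X$ at level $k\geq0$ is
\[
\rho_k(K)=\sup\{\|u-u'\|:\ u,u'\in K,\ N(u-u')\ge k\},\qquad\sup\emptyset=0 .
\]
It is unchanged by taking closures and is lower semicontinuous in the Hausdorff distance. Moreover $\rho_k(\Phi_z^tK)\le e^{\alpha t}\rho_k(K)$. If $\rho_k(K)=0$, then $\Pi_k$ is injective on $K$.

For a time-independent potential $q$, let $\mu_1(q)>\mu_2(q)>\cdots$ be the Dirichlet eigenvalues of $\Delta+q$. The next proposition is in the spirit of the Floquet theory of \cite{CLM}. A direct proof is given in the Appendix.

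\begin{proposition}\label{floq}
Let $q$ be continuous with $|q|\le R$, let $U(t,s)$ be the solution operator of \eqref{lin} on $H$, and let $t-s\ge1$. The constants $C$ below depend only on $R,L,\alpha$ and the indices $j,k$.
\begin{enumerate}[(a)]
\item Cut $[s,t]$ into windows $I_1,\dots,I_p$ of length at least one, and let $q_1,\dots,q_p$ be time-independent potentials. Then
\[
\Big|\log\sigma_j(U(t,s))-\sum_m|I_m|\,\mu_j(q_m)\Big|\le Cp+2j\sum_m|I_m|\sup_{I_m}|q-q_m| .
\]
\item Let $w$ solve \eqref{lin} with $N(w(t))\ge k$. If $v\in X$ satisfies $v=0$ or $N(v)<k$, then
\[
\|w(t)\|\le C\,\sigma_{k+1}(U(t,s))\,\|w(s)-v\| .
\]
\item The number $J(t,s)=\det(\Pi_kU(t,s)|_{H_k})$ satisfies $0<J(t,s)\le\|\wedge^kU(t,s)\|$. If $q\le\alpha$, then $\|\wedge^kU(t+1,s-1)\|\le CJ(t,s)$ with $C$ independent of $R$.
\end{enumerate}
\end{proposition}

\subsection{Properties of the deterministic attractor}

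We use the following classical facts \cite{CI,He81,He85,BF}.
\begin{enumerate}[(E1)]
\item The equilibria are the $\phi_k^\pm$, $0\le k\le n$. Each $\phi_k^\pm$ is hyperbolic of index $k$. The slope at $x=0$ increases strictly along the list $\phi_0^-,\dots,\phi_{n-1}^-,0,\phi_{n-1}^+,\dots,\phi_0^+$.
\item The difference of two distinct equilibria of indices $i,j$ has only simple zeros, endpoints included, and has $\min(i,j)$ sign changes.
\item The energy $\cE$ is a strict Lyapunov function. Every orbit converges in $C^1$ to an equilibrium, and every orbit in $A$ also does so backward in time. If $u\ne0$ and $S(t)u\to0$, then $N(u)\ge n$.
\item There is a heteroclinic orbit from $\psi$ to $\psi'$ if and only if $\psi$ has larger index. The cell $A_k^\iota$ is the disjoint union of $W^u(\phi_k^\iota)$ and $\Sigma_{k-1}$, where $\Sigma_j:=A_j^+\cup A_j^-$ and $\Sigma_{-1}:=\emptyset$.
\end{enumerate}

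Let $M$ be one of the sets $A_k^\iota$ or $\Sigma_k$. It is compact and invariant, and it contains the unstable manifolds of its equilibria. It is therefore asymptotically stable. Its basin $\cB(M)$ is open and consists of the points whose orbits converge to an equilibrium in $M$. Each compact subset of $\cB(M)$ has a neighbourhood that is attracted to $M$ uniformly.

\begin{lemma}\label{windows}
For $\delta>0$ and $T_1\ge1$ there is $m_0$ with the following property. For every $u\in X$, on all but $m_0$ of the windows $[mT_1,(m+1)T_1]$, the orbit $S(t)u$ stays within distance $\delta$ of one equilibrium (depending on the window).
\end{lemma}

\begin{proof}
The closure of $S(1)X$ is compact in $H_0^1$. Its points whose orbit on $[0,T_1]$ lies in no $B_\delta(\psi)$ form a compact set without equilibria. So each exceptional window after the first lowers $\cE$ by a fixed amount.
\end{proof}

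Straight segments show that $\cI$ is finite, and $\cI$ satisfies the triangle inequality. By Lemma~\ref{glue}, an equilibrium can be steered to any point of its unstable manifold, and reached from any point of its stable manifold, at arbitrarily small cost. In particular $\cI(\psi,\psi')=0$ if $\psi$ has larger index than $\psi'$. For $M\ne A$, the infimum of the costs of moving a point of $M$ out of $\cB(M)$ is therefore
\[
\cI(M):=\min\{\cI(\psi,\psi'):\ \psi\in M,\ \psi'\notin M\text{ equilibria}\}.
\]
If $\psi\in A_{k-1}^\iota$ and $\psi'\notin A_{k-1}^\iota$, then $\cI(\phi_{k-1}^\iota,\psi)=0=\cI(\psi',\phi_{k-1}^{-\iota})$. The triangle inequality and the symmetry $u\mapsto-u$ give
\begin{equation}\label{exit}
\cI(A_{k-1}^\pm)\ge\Gamma_k,\qquad\cI(\Sigma_{k-1})\ge\Gamma_k\qquad(1\le k\le n).
\end{equation}

\section{Proofs of Theorems \ref{A}--\ref{D}}\label{sec:proofs}

\subsection{Contraction, confinement and linking}

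\begin{lemma}[Contraction]\label{contr}
There is $\kappa>0$ with the following property. For $0\le k\le n$ and all small $r>0$, there are $T\ge\max(1,1/\kappa)$ and $\eta>0$ such that, if $\sup_{[0,T]}|z|\le\eta$, then $\Phi_z^T$ maps $B_r(A_k^\iota)$ into itself and
\[
\|\Phi_z^Tu-\Phi_z^Tu'\|\le e^{-\kappa T}\|u-u'\|\quad\text{for }u,u'\in B_r(A_k^\iota)\text{ with }N(\Phi_z^Tu-\Phi_z^Tu')\ge k .
\]
\end{lemma}

\begin{proof}
For equilibria $\psi,\psi'\in A_k^\iota$, put $q_{\psi\psi'}=\alpha-(\psi^2+\psi\psi'+\psi'^2)$. We claim that $\mu_{k+1}(q_{\psi\psi'})<0$. For $\psi=\psi'$ this is (E1). Otherwise $\psi-\psi'$ is a null vector of $\Delta+q_{\psi\psi'}$ with fewer than $k$ sign changes, so zero is among the first $k$ eigenvalues. Choose $\kappa$ so that all these numbers $\mu_{k+1}$ are at most $-3\kappa$.

For small $r$, the orbits of $S(t)$ starting in $B_r(A_k^\iota)$ are uniformly bounded, converge uniformly to $A_k^\iota$, and keep a fixed distance from the equilibria outside $A_k^\iota$. Take $\delta$ small and $T_1$ large, then $T$ a large multiple of $T_1$, and then $\eta$ small. This gives the first assertion.

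By Lemma~\ref{windows} and \eqref{lip}, on all but $2m_0$ windows the potential of the difference is within $C\delta$ of some $q_{\psi\psi'}$. Proposition~\ref{floq}(a) gives $\sigma_{k+1}(U(T,0))\le e^{-2\kappa T}$. Part (b), with $v=0$, finishes the proof.
\end{proof}

Since $S(T)A_k^\iota=A_k^\iota$, we recover the known fact (cf.\ \cite{Br}) that
\begin{equation}\label{thin}
\rho_k(A_k^\iota)=0,\qquad\text{and hence $\Pi_k$ is injective on $A_k^\iota$.}
\end{equation}
The odd extension of $\phi_k^\iota$ has period $2L/(k+1)$, so $\Pi_k\phi_k^\iota=0$. Thus $\Pi_k$ does not vanish on $\Sigma_{k-1}$.

\begin{lemma}[Confinement]\label{conf}
Let $M\neq A$ be one of the sets $A_k^\iota$, $\Sigma_k$, and let $0\le c<\cI(M)$. There are $r>0$ and a set $\cR$, at positive distance from $X\setminus\cB(M)$, with the following properties.
\begin{enumerate}[(a)]
\item Controls of cost at most $c$ keep $B_r(M)$ inside $\cR$.
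\item Let $t_\eps\to\infty$, $\limsup\eps\log t_\eps\le c$ and $\delta>0$. W.h.p., every solution that lies in $B_r(M)$ at an integer time $m\in[0,t_\eps]$ lies in $\cR$ throughout $[m,t_\eps]$, and $\varphi^{t_\eps}_\omega(B_r(M))\subset B_\delta(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $c<c'<\cI(M)$. Let $\cR_0$ be the set of points reachable from $B_r(M)$ at cost at most $c'$. We claim that, for small $r$, the compact set $\overline{S(1)\cR_0}$ lies in $\cB(M)$. Otherwise $\cR_0$, being forward invariant, comes arbitrarily close to an equilibrium outside $M$. Applying Lemma~\ref{glue} at both ends of the controlled path then gives $\cI(M)\le c'+Cr$, which is false for small $r$.

By \eqref{lip}, a small neighbourhood $\cR=B_{r'}(\cR_0)$ is at positive distance from $X\setminus\cB(M)$ and is attracted to $M$ uniformly. This proves (a).

Choose an integer $T_0$ with $S(T_0)\cR_0\subset B_{r/3}(M)$, and let $T=lT_0$ with $l$ large. A control of cost at most $c'$ on $[0,T]$ costs at most $c'/l$ on one of the $l$ subwindows. At the end of that subwindow, all solutions started in $B_r(M)$ lie in $B_{2r/3}(M)$.

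By \eqref{ld2} and a union bound, w.h.p.\ the noise on every window $[m,m+T]$ with integer $m\le t_\eps$ is $\eta$-close to such a control. For small $\eta$, a solution in $B_r(M)$ at time $m$ then stays in $\cR$ up to time $m+T$, and returns to $B_r(M)$ at an integer time in $(m,m+T]$. Iteration gives the first assertion of (b). The second follows because a final window of large fixed length is quiet w.h.p.
\end{proof}

Let $1\le k\le n$ and let $D$ be a closed $k$-dimensional ball. Suppose that $h:D\to X$ is continuous and $h(\partial D)\subset\cB(\Sigma_{k-1})$. For large $t$, the map $\Pi_kS(t)h$ has no zero on $\partial D$, so its Brouwer degree at $0$ is defined and independent of $t$. We call $h$ \emph{linked} if this degree is nonzero. The property is preserved by homotopies that keep the image of $\partial D$ in $\cB(\Sigma_{k-1})$.

\begin{lemma}[Linking]\label{link}\
\begin{enumerate}[(a)]
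\item If $h$ is linked, then $h(D)\not\subset\cB(\Sigma_{k-1})$.
\item For each compact $Y\subset W^u(\phi_k^\iota)$ there is $r>0$ such that $\Pi_kY\subset\Pi_kh(D)$ for every linked $h$ with $h(\partial D)\subset B_r(\Sigma_{k-1})$.
\item For each $r>0$ and each $\iota$ there is a linked $h:D\to A_k^\iota$ with $h(\partial D)\subset B_r(\Sigma_{k-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise $\Pi_kS(t)h$ has no zero in $D$ for large $t$.

(b) Enlarge $Y$ to a compact connected subset of $W^u(\phi_k^\iota)$ containing $\phi_k^\iota$. Then $\Pi_kY$ contains $0$ and, by \eqref{thin}, misses $\Pi_k\Sigma_{k-1}$. For small $r$, stability of $\Sigma_{k-1}$ shows that $\Pi_kS(t)h(\partial D)$ misses $\Pi_kY$ for all $t\ge0$. So $\Pi_kh$ has nonzero degree at every point of $\Pi_kY$.

(c) Let $D$ be a small ball around $\phi_k^\iota$ in its local unstable manifold. Orbits starting on $\partial D$ stay in $A_k^\iota\setminus\{\phi_k^\iota\}$, where $\Pi_k\ne0$, and converge to $\Sigma_{k-1}$. The injective map $\Pi_k|_D$ has degree $\pm1$ at $0$. Take $h=S(t)|_D$ with $t$ large.
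\end{proof}

Lemmas~\ref{conf}(a) and \ref{link} together show that
\begin{equation}\label{survive}
\Phi_g^T(A_k^\iota)\not\subset\cB(\Sigma_{k-1})\quad\text{for $\iota=\pm$ and every control $g$ on $[0,T]$ with }I(g)<\cI(\Sigma_{k-1}).
\end{equation}

\subsection{Proof of Theorem \ref{A}: the barriers}

\begin{lemma}\label{sweep}
Let $0\le k<n$. If $g$ steers $\phi_k^-$ to $\phi_k^+$ in time $T$, then $\Phi_g^T(A)\subset\cB(A_k^+)$.
\end{lemma}

\begin{proof}
Let $\bar u$ be the controlled path, extended by constants to all times. Let $u$ be a controlled solution with $u(0)\in A$, extended backward by its orbit in $A$. Write $\psi_\pm$ for the limits of $u$ at $\pm\infty$, and put $w=u-\bar u$.

Suppose that $\psi_+\notin A_k^+$. By (E1) and (E2), $\psi_+-\phi_k^+$ has $k$ sign changes and negative slope at $0$. So $w(t)\ne0$ and $N(w(t))\ge k$ for all $t$, and $w_x(t,0)<0$ for large $t$.

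By \eqref{thin}, $u(0)\notin A_k^-$, and so $\psi_-\notin A_k^-$. Hence $\psi_--\phi_k^-$ has $k$ sign changes, simple zeros and positive slope at $0$. For very negative $t$ we get $N(w(t))=k$ and $w_x(t,0)>0$.

Thus $N(w(t))$ is constant, while $w_x(t,0)$ vanishes at some time. This is impossible.
\end{proof}

By Lemma~\ref{sweep} and \eqref{survive}, a control steering $\phi_{k-1}^-$ to $\phi_{k-1}^+$ costs at least $\cI(\Sigma_{k-1})$. Together with \eqref{exit}, this gives
\begin{equation}\label{equal}
\Gamma_k=\cI(\Sigma_{k-1}).
\end{equation}

\subsubsection*{Positivity}

Choose $r$ and $T$ with $B_r(\Sigma_{k-1})\subset\cB(\Sigma_{k-1})$ and $S(T)B_r(\Sigma_{k-1})\subset B_{r/2}(\Sigma_{k-1})$. By \eqref{lip}, there is $c_1>0$ with the following property. If $\int\|g\|^2\dd t<c_1$ on every unit interval, then solutions starting in $\Sigma_{k-1}$ lie in $B_r(\Sigma_{k-1})$ at all multiples of $T$. So every control that moves a point of $\Sigma_{k-1}$ out of its basin has $\int\|g\|^2\dd t\ge c_1$ on some unit interval. In particular $\Gamma_k\ge c_1/4$.

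\subsubsection*{Strict order}

Let $1\le k<n$ and let $\delta\in(0,1)$ be small. By \eqref{equal}, there is a control $g$ with $I(g)<\Gamma_k+c_1\delta/8$ that steers an equilibrium in $\Sigma_{k-1}$ to an equilibrium $\psi$ of index at least $k$. Call this path $\bar u$, and extend it by constants. By symmetry we may assume that $\psi\ne\phi_k^-$.

Shift time so that $\int_0^1\|g\|^2\dd t\ge c_1$, and put $g'=g-\delta g\mathbf 1_{[0,1]}$. Then
\[
I(g')\le I(g)-c_1\delta/4<\Gamma_k-c_1\delta/8 .
\]
By \eqref{survive}, there are solutions $u^\pm$ controlled by $g'$ that lie in $A_k^\pm$ before the control starts and converge to equilibria of index at least $k$. If the limit of $u^\iota$ is not $\phi_k^\iota$ for some $\iota$, then $\Gamma_{k+1}\le I(g')<\Gamma_k$ by \eqref{exit}. So assume that $u^\pm(t)\to\phi_k^\pm$.

We show that $u^+$ and $u^-$ come within $O(\delta)$ of each other. All solutions below are defined for all times and have bounded cost. By \eqref{lip} and \eqref{down}, they are bounded uniformly in $g$ and $\delta$, so the constants $C$ do not depend on these.

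Let $\tilde u^\pm$ agree with $u^\pm$ up to time $0$ and be controlled by $g$ afterwards. Then $\|u^\pm-\tilde u^\pm\|\le C\delta$ on $[0,2]$. Both $\tilde u^\pm$ and $\bar u$ are controlled by $g$, and both start in $A_k^\pm$. By \eqref{thin}, the difference $v^\pm=\tilde u^\pm-\bar u$ is zero or has $N<k$ at every time. On the other hand, $u^--\bar u$ and $u^+-u^-$ solve equations of the form \eqref{lin} on $[1,\infty)$. There they have $N\ge k$, because their limits do.

Apply Proposition~\ref{floq}(b) on $[1,2]$ with $v=v^-(1)$, and then on $[2,3]$ with $v=v^+(2)$:
\begin{align*}
\|(u^--\bar u)(2)\|&\le C\|(u^--\tilde u^-)(1)\|\le C\delta,\\
\|(u^+-u^-)(3)\|&\le C\|(u^+-\tilde u^+)(2)-(u^--\bar u)(2)\|\le C\delta .
\end{align*}
Lemma~\ref{glue} on $[3,5]$ now gives controls $g'+h$ and $g'+h'$ that switch from $u^-$ to $u^+$ and from $u^+$ to $u^-$. Each costs at least $\Gamma_{k+1}$, by \eqref{exit}. Since $\|h+h'\|_{L^2}\le C\delta^2$, the first-order terms cancel in the sum of the two costs:
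\[
2\Gamma_{k+1}\le I(g'+h)+I(g'+h')\le2I(g')+C\delta^2\le2\Gamma_k-c_1\delta/4+C\delta^2 .
\]
For small $\delta$ we conclude that $\Gamma_{k+1}<\Gamma_k$.

\subsubsection*{White noise}

If $\beta=0$, a controlled path has $g=\partial_tu+\cE'(u)$, and
\[
\tfrac14\|g\|^2=\tfrac14\|\partial_tu-\cE'(u)\|^2+\tfrac{\dd}{\dd t}\cE(u).
\]
So $\cI(\psi,\psi')\ge\cE(\psi')-\cE(\psi)$. The energy of the equilibria increases with the index, by (E4). Hence \eqref{equal} gives $\Gamma_k\ge\cE(\phi_k^+)-\cE(\phi_{k-1}^+)$. For the reverse inequality, run a long piece of a heteroclinic orbit from $\phi_k^+$ to $\phi_{k-1}^+$ backward in time, and apply Lemma~\ref{glue} at both ends. \qed

\subsection{Proof of Theorem \ref{B}: the cascade}

We first show that a thin set can be flattened onto one cell at almost no cost.

\begin{lemma}\label{repair}
Let $0\le k<n$ and $r,\zeta>0$. There are $\rho_*>0$ and finitely many controls $g_0,\dots,g_l$ such that the following hold for all large $t$.
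\begin{enumerate}[(a)]
\item $I(g_0)<\Gamma_{k+1}+\zeta$ and $\Phi^t_{g_0}(X)\subset B_{r/2}(A_k^+)$.
\item For $i\ge1$ we have $I(g_i)<\zeta$. For each $K\subset X$ with $\rho_k(K)\le\rho_*$, there are $i\ge1$ and $\iota$ with $\Phi^t_{g_i}(K)\subset B_{r/2}(A_k^\iota)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), wait until $S(t)X$ is close to $A$, and then apply Lemma~\ref{sweep}.

For (b), first let $K$ be compact with $\rho_k(K)=0$. If no orbit from $K$ converges to an equilibrium of index at least $k$, then $K\subset\cB(A_k^+)$ and we take $g=0$. Otherwise, a control $g$ of cost less than $\zeta$ steers one point of $K$ to some $\phi_k^\iota$. Let $\psi$ be the limit of any other solution from $K$ under this control. Since the thickness stays zero, either $\psi=\phi_k^\iota$ or $N(\psi-\phi_k^\iota)<k$. By (E2), $\psi\in A_k^\iota$. In both cases, $\Phi_g^t$ carries a neighbourhood of $K$ uniformly towards one cell.

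The nonempty compact subsets of $\overline{S(1)X}$ form a compact space in the Hausdorff distance, on which $\rho_k$ is lower semicontinuous. So finitely many controls serve an open set containing $\{\rho_k=0\}$. That open set contains $\{\rho_k\le e^\alpha\rho_*\}$ for some $\rho_*>0$. To handle a general $K\subset X$, delay each of these controls by one unit of time.
\end{proof}

Define
\[
\Theta_k(t)=\sup\Big\{\frac{\|\varphi_\omega^tu-\varphi_\omega^tu'\|}{\|u-u'\|}:\ u\neq u'\in X,\ N(\varphi_\omega^tu-\varphi_\omega^tu')\ge k\Big\}\le e^{\alpha t}.
\]

\begin{proposition}[Collapse]\label{collapse}
Let $0\le k\le n$ and $r>0$. Let $t_\eps\to\infty$ with $\liminf\eps\log t_\eps>\Gamma_{k+1}$. Then w.h.p.
\begin{enumerate}[(a)]
\item $K_{t_\eps}\subset B_r(A_k^+)$ or $K_{t_\eps}\subset B_r(A_k^-)$;
\item $\Theta_k(t_\eps)\le e^{-\kappa t_\eps/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
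(a) For $k=n$, it suffices that a final window of large fixed length is quiet. Let $k<n$ and let $r$ be small. Take $T$ and $\eta$ from Lemma~\ref{contr}, and let $c_0$ be the corresponding constant for quiet windows. Choose $\zeta>0$ with $4\zeta<c_0$ and $\Gamma_{k+1}+2\zeta<\liminf\eps\log t_\eps$. Then apply Lemma~\ref{repair} at a time $T'$ that is a multiple of $T$.

Put $p=e^{-\zeta/\eps}$, $b=\alpha T'$ and $\varrho_m=\rho_k(K_{mT'})$ for $m\ge1$. By \eqref{down}, $\varrho_m\le C$. Let $G_m$ be the event that $K_{mT'}$ lies in $B_r(A_k^+)$ or in $B_r(A_k^-)$. We always have $\varrho_{m+1}\le e^b\varrho_m$. By Lemmas~\ref{contr} and \ref{repair}, \eqref{lip} and \eqref{ld1}, the following hold for small $\eps$, conditionally on the noise up to time $mT'$.
\begin{enumerate}[(i)]
\item On $G_m$, with probability at least $1-p^4$, the event $G_{m+1}$ occurs and $\varrho_{m+1}\le\varrho_m/e$.
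\item On $\{\varrho_m\le\rho_*\}$, the event $G_{m+1}$ has probability at least $p$.
\item In all cases, $G_{m+1}$ has probability at least $pe^{-\Gamma_{k+1}/\eps}$.
\end{enumerate}
Let $\vartheta=p/(2b)$ and
\[
Y_m=(\varrho_m/\rho_*)^\vartheta\,(2-\mathbf 1_{G_m}).
\]
On $G_m$, the conditional mean of $Y_{m+1}$ is at most $(e^{-\vartheta}+2p^4e^{\vartheta b})Y_m\le Y_m$, by (i). On $G_m^c\cap\{\varrho_m\le\rho_*\}$, it is at most $e^{p/2}(1-p/2)Y_m\le Y_m$, by (ii). So $Y$ is a nonnegative supermartingale for as long as $\varrho_m\le\rho_*$. Note that $\varrho_m>\rho_*$ implies $Y_m>1$.

Let $l=\lceil p^{-2}\rceil$ and $m_1=\lceil le^{\Gamma_{k+1}/\eps}\rceil$. Let $\tau$ be the first $m$ for which $G_m$ occurs. By (iii), w.h.p.\ $\tau\le m_1$. By (i), and since $lp^4\to0$, w.h.p.\ $\varrho_{\tau+l}\le Ce^{-l}$. As $\vartheta l\to\infty$, it follows that $Y_{\tau+l}\to0$ in probability. The maximal inequality shows that w.h.p.\ $\varrho_m\le\rho_*$ for all $m\ge\tau+l$.

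By (ii), w.h.p.\ $G_m$ occurs for some $m\in(m_1+l,m_1+2l]$. By (i), w.h.p.\ $G_{m_1+2l}$ then occurs as well. The time $t'=(m_1+2l)T'$ is at most $t_\eps$ for small $\eps$. The set $K_{t_\eps}$ is contained in the image of $X$ under the flow on $[t_\eps-t',t_\eps]$, and this image has the law of $K_{t'}$. This proves (a).

(b) Part (a) holds for every admissible family of times. Hence, for each $\delta>0$, its probability tends to one uniformly over the times in $[\delta t_\eps,t_\eps]$. Call a window $[mT,(m+1)T]$ good if it is quiet and $K_{mT}$ satisfies (a). By Markov's inequality, the fraction of good windows in $[0,t_\eps]$ tends to one in probability.

A difference of solutions with $N\ge k$ at time $t_\eps$ has $N\ge k$ at all earlier times. It therefore contracts by $e^{-\kappa T}$ on every good window, and it grows by at most $e^{\alpha T}$ on any other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
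(a) By Proposition~\ref{collapse}, for every $r>0$ we have w.h.p.\ $K_{t_\eps}\subset B_r(A_k^\iota)$ for some random $\iota$. For $k<n$ and small $r$ we will see that $\iota$ is unique. The symmetry $W\mapsto-W$ then makes the two signs equally likely. For $k=0$ the cells are distinct points, and there is nothing more to prove.

Let $k\ge1$ and $\delta>0$. Choose compact sets $Y^\pm\subset W^u(\phi_k^\pm)$ that are $\delta$-dense in $A_k^\pm$. Take a linked $h$ as in Lemma~\ref{link}(c). By \eqref{equal}, Lemma~\ref{conf} applies to $\Sigma_{k-1}$ up to time $t_\eps$. So w.h.p.\ $\varphi_\omega^{t_\eps}\circ h$ is linked, and its boundary is as close to $\Sigma_{k-1}$ as we wish. Lemma~\ref{link}(b) gives $\Pi_kY^\pm\subset\Pi_kK_{t_\eps}$.

The map $\Pi_k$ is injective on the compact set $A_k^\iota$. So, for small $r$, a point of $B_r(A_k^\iota)$ with the same projection as $y\in Y^\iota$ is within $\delta$ of $y$. Hence $K_{t_\eps}$ is within Hausdorff distance $2\delta$ of $A_k^\iota$. For $k<n$ and small $\delta$, this also determines $\iota$.

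(b) For $k<n$, consider the image of $X$ under the flow on $[-t_\eps^{(k)},-t_\eps^{(k+1)}]$. The length of this interval has level $k$, so the image is w.h.p.\ close to some $A_k^{\iota_k}$. The signs $\iota_k$ are asymptotically uniform, and they are independent because the intervals do not overlap.

By \eqref{exit}, Lemma~\ref{conf} applies to $A_k^\pm$ on the remaining interval $[-t_\eps^{(k+1)},0]$. So the image at time $0$ is w.h.p.\ contained in a small neighbourhood of $A_k^{\iota_k}$. By (a), it is close to that cell.
\end{proof}

\subsection{Proof of Theorem \ref{C}: finite-time Lyapunov exponents}

By \eqref{ld2} and a union bound, w.h.p.\ the restarted stochastic convolutions on all windows $[m,m+2]$, $m\le t_\eps$, are bounded by a constant. So, by \eqref{lip} and \eqref{down}, w.h.p.\ all solutions from $B$ are bounded on $[0,t_\eps]$ by a constant independent of $\eps$.

Fix a small $\delta>0$ and a large integer $T_1$. Cut $[0,t_\eps]$ into windows of length $T_1$, adding the remainder to the last one. Group the windows into blocks of $\lceil m_0/\delta\rceil$, with $m_0$ from Lemma~\ref{windows}. W.h.p.\ all but a fraction $\delta$ of the blocks are quiet. As in the proof of Proposition~\ref{collapse}(b), w.h.p.\ $K_{mT_1}\subset B_\delta(\Sigma_k)$ for all but a fraction $\delta$ of the indices $m$.

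On these events, every solution stays within $2\delta$ of an equilibrium of index at most $k$ on each window, apart from a fraction $4\delta$ of the windows. Among the non-exceptional windows, let $\nu_i(u_0)$ be the fraction that belong to index $i$. Proposition~\ref{floq}(a) gives
\begin{equation}\label{avg}
\Big|\Lambda_j(t_\eps;\omega,u_0)-\sum_{i=0}^k\nu_i(u_0)\,\mu_j^{(i)}\Big|\le C\big(\delta+T_1^{-1}\big),\qquad u_0\in B,\ j\le d .
\end{equation}
This proves one inclusion. For the other, it suffices to find, for each $i\le k$, a point $u_0\in A$ with $\nu_i(u_0)=1$.

If $i=0$, take $u_0=\phi_0^+$. If $i\ge1$, take a linked $h:D\to A_i^+$ from Lemma~\ref{link}(c). Since $\lim\eps\log t_\eps<\Gamma_k\le\Gamma_i$, w.h.p.\ $\varphi_\omega^{t_\eps}\circ h$ is linked. So some $u_0\in A_i^+$ has $\varphi_\omega^{t_\eps}u_0\notin\cB(\Sigma_{i-1})$. By Lemma~\ref{conf}(b), this solution avoids a fixed neighbourhood of $\Sigma_{i-1}$ at all integer times.

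If $i<k$, then $\Gamma_k\le\Gamma_{i+1}$, and Lemma~\ref{conf} also applies to $\Sigma_i$. So the solution from $u_0$ keeps a fixed distance from the equilibria of index greater than $i$. In all cases $\nu_i(u_0)=1$ once $\delta$ is small. \qed

\subsection{Proof of Theorem \ref{D}: mean volume along the point attractor}

In this subsection the constants $C$ may depend on $\eps$, but not on $t$. Let $D$ be the closed unit ball of $H_k$. Put
\[
M(t)=\bE\,e^{tV_k(t;\omega)},\qquad F_t(u)=\bE\det\big(\Pi_kD_u\varphi^t_\omega|_{H_k}\big)\qquad(t\ge1).
\]
Apply Proposition~\ref{floq}(c) to differences of solutions. It shows that $y\mapsto\Pi_k\varphi_\omega^t(v+y)$ is injective on $H_k$ for every $v\in X$. The change of variables formula gives
\begin{equation}\label{area}
\int_DF_t(v+y)\,\dd y=\bE\vol\big(\Pi_k\varphi_\omega^t(v+D)\big).
\end{equation}
The next lemma, proved in the Appendix, relates such integrals to the stationary solution.

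\begin{lemma}\label{girs}
Let $\eps,p>0$. There are a constant $C$ and events $G(u_0)$, determined by the noise on $[0,2]$ and measurable in $u_0\in X$, such that $\bP(G(u_0))\ge1-p$ and
\[
\bE\big[\mathbf 1_{G(u_0)}F(\varphi_\omega^2u_0)\big]\le C\,\bE F(\varphi_\omega^2u_0+y)
\]
for all $u_0\in X$, all $y\in D$ and all Borel functions $F\ge0$.
\end{lemma}

\subsubsection*{Upper bound on $M(t)$}

If $k\le n$, let $s=e^{(\Gamma_k+\zeta)/\eps}$ with $\zeta>0$. If $k>n$, let $s$ be a large constant. In both cases, w.h.p.\ $\Theta_{k-1}(s)\le e^{-\kappa s/2}$. In the first case this is Proposition~\ref{collapse}(b). In the second it follows from $\Theta_{k-1}\le\Theta_n$, Lemma~\ref{contr}, and the uniform convergence of $S(t)X$ to $A$. Since $\Theta_{k-1}(s)\le e^{\alpha s}$, we get $\bE\,\Theta_{k-1}(s)^{1/s}\le e^{-\kappa/4}$ for small $\eps$.

The thickness $\rho_{k-1}(K_{1+ms})$ is at most a constant times a product of $m$ independent copies of $\Theta_{k-1}(s)$. It is also bounded, by \eqref{down}. With $\gamma=\kappa/(4s)\le1$, we obtain
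\[
\bE\rho_{k-1}(K_t)\le C\,\bE\big[\rho_{k-1}(K_t)^{1/s}\big]\le Ce^{-\gamma t}\qquad(t\ge1).
\]
Two points of $\overline{K_t}$ with the same image under $\Pi_{k-1}$ are within $\rho_{k-1}(K_t)$ of each other in $H$. Fubini's theorem and \eqref{down} give $\vol(\Pi_k\overline{K_t})\le C\rho_{k-1}(K_t)$. So \eqref{area} is at most $Ce^{-\gamma t}$, uniformly in $v$. Averaging Lemma~\ref{girs} over $y\in D$, we find
\begin{equation}\label{GF}
\bE\big[\mathbf 1_{G(u_0)}F_t(\varphi_\omega^2u_0)\big]\le Ce^{-\gamma t}\qquad\text{for all }u_0\in X .
\end{equation}

Take $p=e^{-2k\alpha-4}$ and follow the solution starting from $a(\omega)$. Let $\tau$ be the first $i\ge1$ for which the event $G$ occurs on the window $[2i-2,2i]$. Then $\bP(\tau\ge i)\le p^{i-1}$. For $2i\le t-2$, Proposition~\ref{floq}(c) gives
\[
\|\wedge^kU(t,0)\|\le Ce^{2k\alpha i}J(t-1,2i).
\]
We use this bound on $\{\tau=i\}$, and the bound $e^{k\alpha t}$ on $\{2\tau>t-2\}$. The Markov property and \eqref{GF} yield
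\[
M(t)\le C\sum_{i\ge1}e^{-4i}e^{-\gamma(t-2i)}+Ce^{-2t}\le Ce^{-\gamma t}.
\]
Thus $\gamma_k(\eps)\ge\kappa/(4s)$. This settles the case $k>n$ and one half of the case $k\le n$.

\subsubsection*{Lower bound on $M(t)$}

Let $k\le n$. Points of $\partial D$ are nonzero and have $N<k$, so they lie in $\cB(\Sigma_{k-1})$ by (E2) and (E3). The map $\Pi_kS(t)$ is injective on $H_k$ and fixes $0$. Hence $D$ is linked, and so is $v+D$ for $|v|\le r_0$ if $r_0$ is small.

Let $Y$ be a small closed ball around $\phi_k^+$ in $W^u(\phi_k^+)$. By \eqref{thin} and invariance of domain, $\vol(\Pi_kY)>0$. Put $s=e^{(\Gamma_k-\zeta)/\eps}$ with $0<\zeta<\Gamma_k$, and take $r$ small enough for Lemmas~\ref{conf} and \ref{link}(b).

For small $\eps$, with probability at least $1/2$, an initial window of fixed length $T$ carries all the sets $v+\partial D$ through $\cB(\Sigma_{k-1})$ into $B_r(\Sigma_{k-1})$. By Lemma~\ref{conf}, each later window of length $s$ carries $B_r(\Sigma_{k-1})$ through the basin into itself with probability at least $1/2$. These events are independent. So Lemma~\ref{link}(b) and \eqref{area} give
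\[
\int_DF_t(v+y)\,\dd y\ge2^{-m-1}\vol(\Pi_kY)\qquad\text{for }t=T+ms,\ |v|\le r_0 .
\]

Let $u_2=\varphi_\omega^2a(\omega)$, which has the law of $a(\omega)$. Every point of $X$ can be steered to $0$, and every $z_g$ lies in the support of $Z$. Hence $\bP(|u_2|\le r_0)>0$. Choose $p$ smaller than this probability. Lemma~\ref{girs}, applied to $F_t(\cdot+y)$ and $-y$, gives
\[
M(t)\ge\bE F_t(u_2)\ge C^{-1}\bE\big[\mathbf 1_{G(a)}F_t(u_2+y)\big].
\]
Averaging over $y\in D$, we get $M(T+ms)\ge C^{-1}2^{-m}$. Intermediate times are covered by $M(t+t')\le e^{k\alpha t'}M(t)$. Therefore $\gamma_k(\eps)\le1/s$. Since $\zeta$ was arbitrary, Theorem~\ref{D} follows. \qed

\section{Outlook}\label{sec:outlook}

Three questions are left open.

\medskip\noindent\textbf{Critical time scales.} We have identified the lifetime of each dimension only on the logarithmic scale. We expect the rescaled lifetimes to be asymptotically exponential, with means given by Eyring--Kramers formulas when $\beta=0$.

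\medskip\noindent\textbf{Other nonlinearities.} Proposition~\ref{floq} concerns general scalar parabolic equations on an interval. Lemma~\ref{sweep}, however, uses the particular structure (E1)--(E4). It would be interesting to know the order of collapse for other Sturm attractors \cite{FR}.

\medskip\noindent\textbf{Higher space dimensions.} The number of sign changes is not available there. It is unclear whether the loss of a linking still forces a loss of dimension.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{glue}}

Let $w=u'-u$. By \eqref{lip} and \eqref{down}, $u$ and $u'$ are bounded in $X$ on $[\frac12,2]$ by a constant depending only on $c$. By parabolic smoothing, on $[1,2]$ they are bounded in $H_0^1$, and $\|w\|_{H^1}\le C\min(\delta,1)$ there.

Put $\chi=t-1$. On $[1,2]$, the path $u+\chi w$ is controlled by $g+h$, where
\[
Q^{1/2}h=w+R,\qquad R=(1-\chi)f(u)+\chi f(u')-f(u+\chi w).
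\]
The remainder $R$ is $w^2$ times a polynomial in $u,w,\chi$. Since $H_0^1$ is an algebra, $\|R\|_{H^1}\le C\|w\|^2_{H^1}$. Exchanging $u$ and $u'$ gives $Q^{1/2}h'=-w+R'$, with the same bound for $R'$. The claims follow because $Q^{-1/2}$ is bounded from $H_0^1$ to $H$. \qed

\subsection{Proof of Proposition \ref{floq}}

Let $\mathcal W_j=\{0<x_1<\dots<x_j<L\}$. Identify $\wedge^jH$ with $L^2(\mathcal W_j)$ through the isometry $v_1\wedge\dots\wedge v_j\mapsto\det(v_a(x_b))$. Antisymmetric functions vanish where two coordinates agree. So, as observed by Karlin and McGregor \cite{KM}, $\wedge^jU$ is the solution operator of
\[
\partial_t=\Delta+\sum_aq(t,x_a)
\]
on $\mathcal W_j$ with Dirichlet conditions. By the Feynman--Kac formula, its kernel is positive and increases with $q$.

The Dirichlet ground state of $\mathcal W_j$ is
\[
\Psi_j(x)=|e_1\wedge\dots\wedge e_j|(x)=c_j\prod_a\sin\frac{\pi x_a}L\prod_{a<b}\Big|\cos\frac{\pi x_a}L-\cos\frac{\pi x_b}L\Big| .
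\]
In particular $\Psi_{k+1}(x,y)\le C\Psi_k(x)$ for $x\in\mathcal W_k$ and $y\in[0,L]$.

The Dirichlet Laplacian of a bounded Lipschitz domain is intrinsically ultracontractive \cite{DS}. Thus, for times in $[1,2]$, the heat kernel of $\mathcal W_j$ is bounded above and below by positive multiples of $\Psi_j(x)\Psi_j(x')$. The same then holds for the kernel of $\wedge^jU(t,s)$ when $1\le t-s\le2$. For longer intervals, split off the first and last unit of time. The kernel is then comparable to a number times $\Psi_j(x)\Psi_j(x')$, and this number must be comparable to the operator norm. So, for all $t-s\ge1$,
\begin{equation}\label{kernel}
C^{-1}\le\frac{\wedge^jU(t,s)(x,x')}{\|\wedge^jU(t,s)\|\,\Psi_j(x)\Psi_j(x')}\le C .
\end{equation}

(a) By \eqref{kernel}, $\log\|\wedge^jU\|$ is additive over the $p$ windows up to an error $Cp$. By monotonicity of the kernel, replacing $q$ by $q_m$ on $I_m$ changes the $m$-th term by at most $j|I_m|\sup_{I_m}|q-q_m|$. For the potential $q_m$, that term equals $|I_m|\sum_{i\le j}\mu_i(q_m)$. Now use $\sigma_j(U)=\|\wedge^jU\|/\|\wedge^{j-1}U\|$.

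(b) The case $k=0$ is trivial. For $k\ge1$ and $v\neq0$, cut $[0,L]$ into $k$ consecutive intervals, on each of which $v$ has one sign and does not vanish identically. Let $v_a$ be the restriction of the absolute value of $v$ to the $a$-th interval. If $v=0$, take instead the indicators of any $k$ consecutive intervals. Then $F=v_1\wedge\dots\wedge v_k$ is nonnegative and nonzero on $\mathcal W_k$, and $F\wedge v=0$. Writing $U=U(t,s)$, we get
\[
(\wedge^kU\,F)\wedge w(t)=\wedge^{k+1}U\big(F\wedge(w(s)-v)\big).
\]
Choose $x\in\mathcal W_k$ whose coordinates are zeros of $w(t)$, and evaluate both sides at $(x,y)$. By \eqref{kernel}, the left side has modulus
\[
(\wedge^kU\,F)(x)\,|w(t,y)|\ge C^{-1}\|\wedge^kU\|\,\Psi_k(x)\,\langle\Psi_k,F\rangle\,|w(t,y)| .
\]
For the right side, use \eqref{kernel}, expand the determinant along the row of $w(s)-v$, and apply $\Psi_{k+1}\le C\Psi_k$ in both sets of variables. Its modulus is at most
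\[
C\|\wedge^{k+1}U\|\,\Psi_k(x)\,\langle\Psi_k,F\rangle\,\|w(s)-v\| .
\]
Comparing the two bounds proves (b).

(c) The function $e_1\wedge\dots\wedge e_k$ has one sign on $\mathcal W_k$. So $J(t,s)=\langle\Psi_k,\wedge^kU(t,s)\Psi_k\rangle$, which gives the first claim. If $q\le\alpha$, the kernels on $[s-1,s]$ and $[t,t+1]$ are at most $C\Psi_k(x)\Psi_k(x')$, with $C$ independent of $R$. This gives the second claim. \qed

\subsection{Proof of Lemma \ref{girs}}

Let $u(t)=\varphi^t_\omega u_0$ and $\chi=(t-1)_+$. The process $u^y=u+\chi y$ solves \eqref{spde} with the additional drift $b_y(t,u^y)$ on $[1,2]$, where
\[
b_y(t,v)=y-\chi\Delta y+f(v-\chi y)-f(v).
\]
The space $X\cap H^{2\beta}$ is an algebra, and $Q^{-1/2}$ maps it boundedly into $H$. The process $Q^{-1/2}Z$ is the stochastic convolution of white noise, so $Z$ is continuous in $X\cap H^{2\beta}$. By \eqref{lip}, \eqref{down} and smoothing, the norm of $u$ in $C([1,2];X\cap H^{2\beta})$ is bounded by a finite random variable that does not depend on $u_0$. Hence
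\[
P(y)=\frac1{\sqrt{2\eps}}\int_1^2\langle Q^{-1/2}b_y(t,u),\dd W_t\rangle-\frac1{4\eps}\int_1^2\|Q^{-1/2}b_y(t,u)\|^2\,\dd t
\]
is a polynomial of degree at most six in $y$. Its coefficients are bounded in probability, uniformly in $u_0$.

Apply Girsanov's theorem with the drift stopped when the last integral reaches a given level, and let this level tend to infinity. This gives $\bE[e^{P(y)}F(u(2))]\le\bE F(u^y(2))$. It remains to take $G(u_0)=\{\inf_{y\in D}P(y)\ge-\log C\}$ with $C$ large. \qed

\end{document}
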